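\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Counting zero modes in arbitrary systems of Aharonov--Bohm fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give an exact criterion for the number of zero modes of the two-dimensional Pauli operator with an arbitrary discrete array of Aharonov--Bohm solenoids in a background field of arbitrary sign. For arrays with a flux density we count the zero modes per unit area. For every stationary ergodic array in a uniform field this number is the positive part of the mean reduced flux, and at the threshold there are no zero modes.
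\end{abstract}

\section{Introduction}

By the theorem of Aharonov and Casher \cite{AC}, zero modes of a two-dimensional Pauli operator are counted by the magnetic flux: a bounded field of compact support carrying $\Phi>0$ flux quanta has $\lceil\Phi\rceil-1$ of them. This count loses its meaning when an infinite array of Aharonov--Bohm solenoids is immersed in a field of the opposite direction, because two infinite fluxes then compete. Let the field be
\begin{equation}\label{field}
 b=2\pi\Big(\xi+\sum_{\omega\in\Omega}\theta_\omega\delta_\omega\Big),\qquad 0<\theta_\omega<1,
\end{equation}
and let $\bar\theta$ and $\bar\theta'$ be the sums of $\theta_\omega$ and of $1-\theta_\omega$ per unit area. Geyler and \v S\v tov\'\i\v cek \cite[Theorems 8.8 and 8.16]{GS} decided the competition for a doubly periodic array and a constant $\xi$. The spin component $H^+_{\max}$ has zero modes exactly when $\xi+\bar\theta>0$, the component $H^-_{\max}$ exactly when $\bar\theta'-\xi>0$, and the degeneracy is then infinite.

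The aim of the present paper is to do without periodicity, and to count the zero modes. Our first result, Theorem~\ref{thm:crit}, makes no assumption on the positions of the solenoids, on their fluxes, or on the sign of $\xi$. It says that $H^+_{\max}$ has more than $n$ zero modes if and only if the inequality $\Delta u\le b$ has an admissible solution with $|z|^ne^{-u}\in L^2$. Admissibility is a condition imposed only on small distant discs that carry almost a whole flux quantum or more. It is void for uniformly discrete arrays with finitely many flux values in a bounded background field. One would like to omit it altogether, but the statement then becomes false (Proposition~\ref{prop:ex}).

From this criterion we derive an Aharonov--Casher formula per unit area. With $x_+=\max(x,0)$, the numbers of zero modes of $H^+_{\max}$ and $H^-_{\max}$ per unit area are
\begin{equation}\label{perarea}
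 (\xi+\bar\theta)_+\qquad\text{and}\qquad(\bar\theta'-\xi)_+ .
\end{equation}
This holds for every uniformly discrete array that has flux densities and whose fluxes stay away from $0$ and $1$ (Theorem~\ref{thm:dens}). It also holds almost surely for \emph{every} stationary ergodic array, with no assumption on separation, correlations or moments (Theorem~\ref{thm:stat}). In the stationary case the kernel is trivial whenever the corresponding number in \eqref{perarea} is zero. Thus the theorem of \cite{GS} extends to all such arrays, the threshold included.

There are two further consequences. Away from the threshold, the conclusions of \cite{GS} survive an arbitrary change of $o(R^2)$ solenoids in the disc of radius $R$ (Corollary~\ref{cor:pert}). We also solve the problem of Rozenblum and Shirokov \cite{RS2} on a field that takes one constant value in a sector and a constant value of the opposite sign outside it (Theorem~\ref{thm:sector}).

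Section~\ref{sec:hist} describes earlier work. In Section~\ref{sec:op} we define the operators and reduce their kernels to spaces of entire functions. Section~\ref{sec:crit} contains the criterion, Section~\ref{sec:dens} treats arrays with a density, and Section~\ref{sec:stat} stationary arrays. Two appendices collect auxiliary facts on subharmonic functions and on random measures.

\section{Earlier work and the sources of the method}\label{sec:hist}

Fields of finite total variation were treated by Erd\H os and Vougalter \cite{EV}. Rozenblum and Shirokov \cite{RS1} proved that a nonnegative field of infinite flux has infinitely many zero modes, and Borichev, Le and Youssfi \cite{BLY} computed the dimension for all subharmonic weights. Hence the problem is already solved when $\xi=0$, and what remains is the case of fields of both signs. For these, \cite{RS1} gives sufficient conditions for infinite degeneracy when the solenoids are uniformly discrete. They cover fields with nonnegative flux through discs of a fixed size, and certain perturbations of periodic fields. For the sector configuration, \cite{RS2} proves existence of zero modes for small angles and their absence for angles close to $\pi$, under restrictions on the ratio of the two field values.

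For the spinless operator in a uniform field, which is $H^+_{\min}$ up to a shift, Mine and Nomura found the threshold for periodic arrays \cite{MN1}. In \cite{MN2} they proved infinite degeneracy of the lower Landau levels, in a strong enough field, for random arrays of Anderson and Poisson--Anderson type. The number of zero modes per unit area is classical for regular periodic fields \cite{DN}, and is known for a class of almost periodic fields with a spectral gap \cite{Ra}. Bony, Espinoza and Raikov \cite{BER} showed that an individual almost periodic field of mean zero can have any number of zero modes, whereas a typical translate in the Bohr compactification has either none or infinitely many.

The replacement of entire functions by subharmonic ones has a long history in the study of zero sets; see Khabibullin \cite{Kh}. The closest precedent of Theorem~\ref{thm:crit} is due to Hou and Yang \cite{HY}. They pass from a subharmonic to an entire function without loss in the Gaussian weight. In our terms this is the case $n=0$ for a uniform positive field with negative integer point fluxes. The distinction between finite and infinite Riesz mass in Lemma~\ref{lem:entire} is also the one in their proof, and the infinite case rests on H\"ormander's theorem, as in \cite{RS1}. The additional difficulty here is the singular positive part of the field, which is handled by Lemma~\ref{lem:local}. Three other devices used below are standard: averaging over discs of radius proportional to $|z|$ \cite{Az}, comparison of Gram determinants as in the theory of orthogonal polynomials, and the mass transport principle \cite{LP}.

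\section{The Pauli operator and the reduced flux}\label{sec:op}

We write $m$ for Lebesgue measure on $\C$, $D(a,r)$ for an open disc, and $D_R=D(0,R)$. Integrals with no indicated measure are taken with respect to $m$. The letter $C$ stands for positive constants which may change from line to line.

In \eqref{field}, let $\Omega$ be any set without finite accumulation points, and let $\xi$ be real and locally bounded. Choose $\phi_0$ with $\Delta\phi_0=b$, and take the vector potential $(-\dd_y\phi_0,\dd_x\phi_0)$. On $C_0^\infty(\C\setminus\Omega)$ consider
\[
 T_+=-2i\,e^{-\phi_0}\dd_{\bar z}\,e^{\phi_0},\qquad T_-=-2i\,e^{\phi_0}\dd_z\,e^{-\phi_0}.
\]
As in \cite{GS}, the self-adjoint operators are $H^\pm_{\max}=\overline T_\mp T_\mp^*$ and $H^\pm_{\min}=T_\pm^*\overline T_\pm$.

All four kernels can be treated at once. By a \emph{flux distribution} we mean a real locally finite measure $\beta=\beta_+-\beta_-$ on $\C$ such that $\beta(\{z\})<1$ for all $z$. Choose a difference of subharmonic functions $\phi$ with $\Delta\phi=2\pi\beta$, and put
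\[
 \cZ(\beta)=\{\psi=fe^{-\phi}\in L^2(\C);\ f\text{ entire}\}.
\]
Another choice of $\phi$ multiplies this space by a function of modulus one. By Lemma~\ref{lem:A}, $e^{-\phi}\in L^2_{\rm loc}$ and
\begin{equation}\label{eval}
 |f(z)|^2\le\frac1\pi\,e^{2A_1\phi(z)}\int_{D(z,1)}|\psi|^2,
\end{equation}
where $A_s$ denotes the mean over the disc of radius $s$. So $\cZ(\beta)$ is closed, and a zero of $f$ can be divided out without leaving the space. For an orthonormal basis $(\psi_j)$ of $\cZ(\beta)$ set
\[
 k_\beta(z)=\sum_j|\psi_j(z)|^2=\sup_{\psi\in\cZ(\beta),\,\|\psi\|\le1}|\psi(z)|^2,\qquad N_\beta(R)=\int_{D_R}k_\beta .
\]
The function $k_\beta$ is defined wherever $\phi$ is finite, is locally integrable, and depends only on $\beta$. We have $N_\beta(R)\uparrow\dim\cZ(\beta)$. The limit of $N_\beta(R)/\pi R^2$, when it exists, is the \emph{number of zero modes per unit area}.

Put $\Theta=\sum\theta_\omega\delta_\omega$ and $\Theta'=\sum(1-\theta_\omega)\delta_\omega$.

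\begin{lem}\label{lem:red}
Up to complex conjugation and a factor of modulus one, the kernel of each operator is $\cZ(\beta)$, where the reduced flux $\beta$ is given by
\[
\begin{array}{c|cccc}
 &H^+_{\max}&H^-_{\max}&H^+_{\min}&H^-_{\min}\\ \hline
 \beta&\xi m+\Theta&\Theta'-\xi m&\xi m-\Theta'&-\xi m-\Theta
\end{array}
\]
\end{lem}

\begin{proof}
The kernel of $H^+_{\max}$ consists of the functions $\psi=fe^{-\phi_0}\in L^2$ with $f$ holomorphic off $\Omega$. Since $e^{-\phi_0}\asymp|z-\omega|^{-\theta_\omega}$ near $\omega\in\Omega$, the function $f$ is square integrable there, and hence entire.

Let $\psi\in\ker\overline T_+$, and choose $\psi_j\in C_0^\infty(\C\setminus\Omega)$ with $\psi_j\to\psi$ and $T_+\psi_j\to0$ in $L^2$. The function $e^{\phi_0}/(z-\omega)$ is square integrable near $\omega$. Thus $h_j=e^{\phi_0}\psi_j/(z-\omega)$ satisfies $h_j\to f/(z-\omega)$ and $\dd_{\bar z}h_j\to0$ in $L^1$ near $\omega$. It follows that $f(\omega)=0$.

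Conversely, if $f$ vanishes on $\Omega$, then $\psi$ tends to zero at each solenoid. We have $T_+(\chi\psi)=-2i\psi\,\dd_{\bar z}\chi$. The usual cut-offs $\chi$ at infinity and at the solenoids, followed by mollification, show that $\psi\in\ker\overline T_+$. Dividing $f$ by an entire function $W$ with simple zeros precisely on $\Omega$ gives the third column.

Finally, $\psi\mapsto\bar\psi\,W/|W|$ carries the operators $H^-$ for $(\xi,\theta_\omega)$ into the operators $H^+$ for $(-\xi,1-\theta_\omega)$.
\end{proof}

\section{Zero modes of an arbitrary system}\label{sec:crit}

\subsection{The criterion}

Fix any $0<\epsilon<1$, $r>0$ and $p\ge0$, and put
\[
 r_a=r(1+|a|)^{-p},\qquad B_a=D(a,r_a).
\]
Call $B_a$ \emph{crowded} if $\beta_+(B_a)>1-\epsilon$. A real function $u\in L^1_{\rm loc}$ is a \emph{supersolution} if
\[
 \nu:=\beta-\frac1{2\pi}\Delta u\ge0
\]
in the sense of distributions. It is \emph{admissible} if, on every crowded disc $B_a$ with $|a|$ sufficiently large, either $\nu\ge\beta$ or $\nu$ is integer valued. Here integer valued means a finite, possibly empty, sum of unit point masses.

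\begin{thm}\label{thm:crit}
Let $\beta$ be any flux distribution and let $n\ge0$ be an integer. Then $\dim\cZ(\beta)>n$ if and only if there is an admissible supersolution $u$ with $|z|^ne^{-u}\in L^2(\C)$.
\end{thm}

For a supersolution $u$, the function $v=\phi-u$ agrees almost everywhere with a subharmonic function whose Riesz measure $\Delta v/2\pi$ is $\nu$. The proof needs two lemmas on such functions.

\begin{lem}\label{lem:local}
Let $v\not\equiv-\infty$ be subharmonic with Riesz measure $\nu$, and let $B=D(a,\rho)$, $B'=D(a,\rho/2)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\beta_+(B)\le1-\epsilon$;
\item[(ii)] $\nu\ge\beta$ on $B$;
\item[(iii)] $\nu$ is integer valued on $B$.
\end{enumerate}
Then for every entire $f$,
\begin{equation}\label{local}
 \int_{B'}|f|^2e^{-2\phi}\le\frac{C_\epsilon}{\rho^2}\int_B|f|^2e^{-2v}\int_Be^{2(v-\phi)} .
\end{equation}
\end{lem}

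\begin{proof}
Put $w_1=\ln|f|-v$, $w_2=v-\phi$ and $I_j=\int_Be^{2w_j}$. We may assume that $f\not\equiv0$ and that both $I_j$ are finite. By Jensen's inequality,
\begin{equation}\label{jens}
 \exp(2A_{\rho/2}w_j)\le\frac{4I_j}{\pi\rho^2}\qquad\text{on }B'.
\end{equation}
In case (i) we use $\Delta(w_1+w_2)\ge-2\pi\beta_+$. With the truncated potential $U_s$ of Appendix~\ref{app:A}, Lemma~\ref{lem:A}(a) gives
\[
 e^{2(w_1+w_2)}\le\Big(\frac4{\pi\rho^2}\Big)^2I_1I_2\exp(2U_{\rho/2}\beta_+)\qquad\text{a.e.\ on }B'.
\]
Integrate this and apply Lemma~\ref{lem:A}(b).

In case (ii) the function $w_2$ is subharmonic in $B$. In case (iii), finiteness of $I_1$ forces $f$ to vanish at each atom of $\nu$ to an order not less than its mass, so $w_1$ is subharmonic in $B$. In either case \eqref{jens} bounds one of the factors $e^{2w_j}$ uniformly on $B'$. Integrating the other gives \eqref{local}.
\end{proof}

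\begin{lem}\label{lem:entire}
For every subharmonic $v\not\equiv-\infty$ on $\C$ there is an entire $f\not\equiv0$ such that
\[
 \int_{B_a}|f|^2e^{-2v}=O(r_a^2)\qquad\text{as }a\to\infty .
\]
\end{lem}

\begin{proof}
Let $\nu$ be the Riesz measure of $v$ and $M=\nu(\C)$. For $R\ge1$ put
\[
 v_0(z)=\int_{D_R}\ln|z-\zeta|\,d\nu(\zeta)=\nu(D_R)\ln|z|+O(1)\qquad(z\to\infty).
\]
If $M=\infty$, choose $R$ with $\nu(D_R)\ge p+3$. Theorem~\ref{thm:H}, applied to $v-v_0$, gives $f\not\equiv0$ with $\int_{|z|>2R}|f|^2e^{-2v}|z|^{2p}<\infty$. This suffices.

If $M<\infty$, choose $R$ so that $\eta=\nu(\C\setminus D_R)$ satisfies $\eta\le1/2$ and $(p+2)\eta\le M$. Then $v=\Re g+v_0+v_1$, where $g$ is entire and
\[
 v_1(z)=\int_{|\zeta|\ge R}\ln|1-z/\zeta|\,d\nu(\zeta).
\]
If $\eta=0$ then $v_1=0$. Otherwise Jensen's inequality gives
\[
 e^{-2v_1(z)}\le\frac1\eta\int_{|\zeta|\ge R}\Big(1+\frac{|z|}{|z-\zeta|}\Big)^{2\eta}d\nu(\zeta).
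\]
In both cases $\int_{B_a}e^{-2v_1}\le Cr_a^2(|a|/r_a)^{2\eta}\le Cr_a^2|a|^{2(p+1)\eta}$ for large $|a|$. Since $e^{-2v_0}\le C|a|^{-2(M-\eta)}$ on $B_a$, the function $f=e^g$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
If $\dim\cZ(\beta)>n$, the space contains an element $z^nfe^{-\phi}$ with $f\not\equiv0$ entire. For $u=\phi-\ln|f|$ the measure $\nu$ counts the zeros of $f$. So $u$ is admissible, and $|z|^ne^{-u}\in L^2$.

Conversely, let $u$ be given, put $v=\phi-u$, and take $f$ from Lemma~\ref{lem:entire}. For large $|a|$, Lemma~\ref{lem:local} applies to $B_a$, and $|z|\asymp|a|$ on this disc. Therefore
\[
 \int_{D(a,r_a/2)}|z|^{2n}|f|^2e^{-2\phi}\le C\int_{B_a}|z|^{2n}e^{-2u}.
\]
Integrate this over large $|a|$ with respect to $r_a^{-2}dm(a)$. For large $|z|$, the relation $z\in D(a,r_a/2)$ holds for all $a\in D(z,r_z/4)$, while $z\in B_a$ implies $a\in D(z,2r_z)$. Moreover $r_a\asymp r_z$ for these $a$. By Fubini's theorem, $z^nfe^{-\phi}$ is square integrable near infinity. As $e^{-\phi}\in L^2_{\rm loc}$, all the functions $z^jfe^{-\phi}$, $0\le j\le n$, belong to $\cZ(\beta)$.
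\end{proof}

\begin{rem}
Suppose that $\xi$ is polynomially bounded. For $H^\pm_{\min}$ the parameters can be chosen so that no distant disc is crowded, whatever the array. The same is true for $H^\pm_{\max}$ if the fluxes lie in a compact subset of $(0,1)$ and $\operatorname{dist}(\omega,\Omega\setminus\{\omega\})\ge C^{-1}(1+|\omega|)^{-C}$. In these cases every supersolution is admissible. If instead $\beta\ge0$ has infinite mass, the logarithmic potential of $\beta|_{D_R}$ is admissible for each $R$, and we recover the theorem of \cite{RS1}.
\end{rem}

\subsection{A field that changes sign in a sector}

\begin{thm}\label{thm:sector}
Let $\xi_1,\xi_2>0$ and $0<\alpha<2\pi$. Let $\xi=-\xi_2$ in the sector $|\arg z|<\alpha/2$ and $\xi=\xi_1$ elsewhere. Then $\cZ(\xi m)$ is infinite-dimensional if
\begin{equation}\label{angle}
 \alpha\le\arcsin\frac{\xi_1}{\xi_1+\xi_2},
\end{equation}
and it is trivial otherwise.
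\end{thm}

\begin{proof}
We regard $\xi$ as a function of $\vartheta=\arg z$. Assume \eqref{angle}, and choose $\gamma\in(\alpha/2,\pi/4]$ with $\xi_1\sin2\gamma=(\xi_1+\xi_2)\sin\alpha$. This means that $\int_0^\gamma\xi(s)\cos2s\,ds=0$. Define an even function $t$ by
\[
 t(\vartheta)=\pi\int_\vartheta^\gamma\xi(s)\sin2(s-\vartheta)\,ds\quad(0\le\vartheta\le\gamma),\qquad t(\vartheta)=0\quad(\gamma\le\vartheta\le\pi).
\]
Then $t'(0)=0$, $t\in C^1$, and $t''+4t=2\pi\xi$ for $|\vartheta|<\gamma$. On $[0,\gamma)$,
\[
 \cos^22\vartheta\,\Big(\frac t{\cos2\vartheta}\Big)'=2\pi\int_0^\vartheta\xi(s)\cos2s\,ds\le0 ,
\]
and $t/\cos2\vartheta\to0$ as $\vartheta\uparrow\gamma$. Hence $t\ge0$.

Thus $u_0=|z|^2t(\vartheta)$ is a nonnegative supersolution. Its measure $\nu$ equals $\xi_1m$ on $|\vartheta|>\gamma$, and so has infinite mass. Adding to $u_0$ the logarithmic potential of $\nu|_{D_R}$ gives a supersolution with $e^{-u}\le C(1+|z|)^{-\nu(D_R)}$. For small $r$ no disc is crowded, and Theorem~\ref{thm:crit} gives infinite dimension.

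Now suppose that \eqref{angle} fails. Let $h=\cos2\vartheta$ for $|\vartheta|\le\pi/4$ and $h=0$ elsewhere on the circle. Then $h\ge0$ and $h''+4h\ge0$. The number $c=\int\xi h\,d\vartheta$ equals $\xi_1-(\xi_1+\xi_2)\sin\alpha$ for $\alpha\le\pi/2$, and $-\xi_2$ for larger $\alpha$. So $c<0$. After a slight mollification $h$ is smooth and keeps these three inequalities.

A nonzero $\psi\in\cZ(\xi m)$ is bounded by Lemma~\ref{lem:A}(a). We may therefore assume $u=-\ln|\psi|\ge0$. Since $\Delta u\le2\pi\xi$, the nonnegative function
\[
 y(s)=e^{-2s}\int u(e^{s+i\vartheta})h(\vartheta)\,d\vartheta
\]
satisfies $y''+4y'\le2\pi c$ in the sense of distributions. Then $y'+4y\le2\pi cs+C$ for $s>0$. This makes $y$ negative for large $s$, a contradiction.
\end{proof}

\subsection{Admissibility cannot be omitted}

\begin{prop}\label{prop:ex}
Let $\Omega=\Z+i\Z$, $\xi=-1/2$ and $\theta_\omega=1-\epsilon_\omega$, where $\epsilon_\omega=\exp(-1-|\omega|^3)$. For $\beta=\xi m+\Theta$ there is a supersolution $u$ with $|z|^ne^{-u}\in L^2$ for all $n$, and $\xi+\bar\theta=1/2$. Nevertheless $H^+_{\max}$ has no zero modes.
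\end{prop}

\begin{proof}
The Weierstrass function of $\Omega$ satisfies $|\sigma(z)|\asymp e^{\pi|z|^2/2}\operatorname{dist}(z,\Omega)$; see \cite[Appendix C]{GS}. Take $\phi=\ln|\sigma|-\pi|z|^2/4-\sum\epsilon_\omega\ln|z-\omega|$. If $\omega$ is a lattice point nearest to $z$, then
\begin{equation}\label{exw}
 C^{-1}|z-\omega|^{2\epsilon_\omega-2}\le e^{\pi|z|^2/2-2\phi(z)}\le C|z-\omega|^{-2}(2+|z|)^C .
\end{equation}
The upper bound shows that $u=\phi-\frac14\ln|\sigma|$ is as required.

Suppose that $0\ne fe^{-\phi}\in\cZ(\beta)$. We may assume $f(0)\ne0$. The lower bound in \eqref{exw} and the submean property of $|f|^2$ on circles give, for large $|z|$ and $|\omega|$,
\begin{equation}\label{exf}
 \ln|f(z)|\le\tfrac\pi4|z|^2+C|z|,\qquad \ln|f(\omega)|\le-\tfrac12|\omega|^3+C|\omega|^2 .
\end{equation}
Hence $f$ has $O(R^2)$ zeros in $D_R$. Also, by Poisson's inequality at the origin and the first bound, the mean of $\ln|f|$ over the circle $|z-\omega|=2|\omega|$ is at least $-C|\omega|^2$.

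If $f$ has no zero in $D(\omega,1/4)$, Jensen's formula for this circle yields $\ln|f(\omega)|\ge-C|\omega|^2\ln|\omega|$. By \eqref{exf}, this is possible for only finitely many $\omega$. So $f$ has at least $(\pi-o(1))R^2$ zeros in $D_R$, and the mean of $\ln|f|$ over $|z|=R$ is at least $(\pi/2-o(1))R^2$. This contradicts the first bound in \eqref{exf}.
\end{proof}

\section{Systems with a flux density}\label{sec:dens}

A measure $\mu\ge0$ has \emph{density} $d(\mu)\in[0,\infty)$ if
\[
 R^{-2}\int h(z/R)\,d\mu(z)\longrightarrow d(\mu)\int h\qquad(R\to\infty)
\]
for every continuous $h$ of compact support. The convergence is then uniform over bounded equicontinuous families with a common compact support. By approximation from above and below, it extends to a continuous function restricted to a disc, uniformly under rotations about the origin.

Throughout this section $\beta=\beta_1-\beta_2$, where $\beta_j\ge0$ and $\beta_1$ has no atom of mass $\ge1$. The \emph{uncrowded part} $\mu_{r,\epsilon}$ of $\beta_1$ is its restriction to the set
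\[
 \{z;\ \beta_1(D(z,2r))\le1-\epsilon\}.
\]

\subsection{Existence of zero modes}

\begin{thm}\label{thm:exist}
{\rm(i)} Suppose that for some $r,\epsilon$ the measures $\mu_{r,\epsilon}$ and $\beta_2$ have densities, and $d(\mu_{r,\epsilon})>d(\beta_2)$. Then $\dim\cZ(\beta)=\infty$.

{\rm(ii)} If $\beta(D_R)\le0$ for all large $R$, then $\cZ(\beta)=\{0\}$.
\end{thm}

\begin{proof}
(i) Put $\mu=\mu_{r,\epsilon}$, $\gamma=\mu-\beta_2$ and $d=d(\mu)-d(\beta_2)$. We use Theorem~\ref{thm:crit} with $p=0$. A disc $D(a,r)$ is contained in $D(z,2r)$ for each of its points $z$. Hence $\mu(D(a,r))\le1-\epsilon$ for all $a$, and $\mu$ vanishes on every crowded disc. By Lemma~\ref{lem:A}(c), $U_s\mu\le q+Ls^2$ for all $s$, where $e^{2q}$ has uniformly bounded integrals over unit discs. Choose $0<\tau<1/2$ with $L\tau^2\le\pi d/8$.

Let $\Delta\phi_\gamma=2\pi\gamma$. For $z\ne0$ define
\[
 \tilde\phi(z)=A_{\tau|z|}\phi_\gamma(z)=\frac1{\pi\tau^2}\int_{D(1,\tau)}\phi_\gamma(z\zeta)\,dm(\zeta).
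\]
Differentiation under the last integral, justified by mollifying $\phi_\gamma$, gives
\[
 \Delta\tilde\phi(z)=\frac2{\tau^2|z|^2}\int_{D(z,\tau|z|)}\Big|\frac wz\Big|^2d\gamma(w).
\]
This function is locally bounded in $\C\setminus\{0\}$, so $\tilde\phi$ is of class $C^1$ there. As $z\to\infty$, it tends to $2\pi d(1+\tau^2/2)$. Hence $\Delta\tilde\phi\ge\pi d$ for large $|z|$.

Let $\chi$ be smooth, equal to $0$ near the origin and to $1$ near infinity. For a large constant $M$ the function
\[
 v=\chi\tilde\phi-\frac{\pi d}4|z|^2+M\ln(1+|z|^2)
\]
is subharmonic in $\C$. Put $u=\phi_\gamma-v$. Then
\[
 \nu=\beta-\frac{\Delta u}{2\pi}=\beta_1-\mu+\frac{\Delta v}{2\pi}\ge\beta_1-\mu\ge0 .
\]
On a crowded disc $\nu\ge\beta_1\ge\beta$, so $u$ is admissible.

By Lemma~\ref{lem:A}(a), $\tilde\phi-\phi_\gamma\le U_{\tau|z|}\mu\le q+L\tau^2|z|^2$. Thus for large $|z|$,
\[
 -u\le q-\frac{\pi d}8|z|^2+M\ln(1+|z|^2).
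\]
Also $e^{-u}\in L^2_{\rm loc}$. Therefore $|z|^ne^{-u}\in L^2$ for every $n$.

(ii) For $0\ne\psi\in\cZ(\beta)$ we have $\Delta\ln|\psi|\ge-2\pi\beta$. So the mean of $\ln|\psi|$ over $|z|=R$ is nondecreasing for large $R$. By Jensen's inequality the means of $|\psi|^2$ are bounded away from zero, and $\psi\notin L^2$.
\end{proof}

\subsection{The number of zero modes per unit area}

We begin with an upper bound, in a form that will also serve for random systems.

\begin{lem}\label{lem:upper}
Let $\beta_1,\beta_2$ have densities, and put $d=d(\beta_1)-d(\beta_2)$. Suppose that a Borel set $E$, a function $q$ and a constant $L$ satisfy
\[
 U_s\beta_1(z)\le q(z)+Ls^2\quad(z\in E,\ s>0),\qquad\int_{E\cap D_R}e^{2q}=O(R^2).
\]
Then $\displaystyle\limsup_{R\to\infty}\frac1{\pi R^2}\int_{E\cap D_R}k_\beta\le d_+$.
\end{lem}

\begin{proof}
Fix $c>d_+$ and $0<t_0<1$, and put $n=\lceil\pi c(R+1)^2\rceil$. Let $\cZ_n\subset\cZ(\beta)$ be the subspace on which $f$ vanishes at the origin to order at least $n$. Its codimension is at most $n$. For a unit vector $\psi\in\cZ_n$, choose $S\in[R,R+1]$ with $\int_{|\zeta|=S}|\psi|^2|d\zeta|\le1$.

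Let $g(z,\zeta)\le\ln(2S/|z-\zeta|)$ be the Green function of $D_S$, extended by zero. Apply the Poisson--Jensen formula to $\ln|\psi|$ at a point $z\in E\cap D_{t_0R}$ where $\phi$ is finite. For large $R$ the Poisson kernel with respect to arc length is at most $1$. The boundary term is then nonpositive by Jensen's inequality. With $t=|z|/S\le t_0$ we obtain
\[
 \ln|\psi(z)|\le n\ln t+\int g(z,\zeta)\,d\beta(\zeta).
\]

Write $g=\min(g,M)+(g-M)_+$. The second term is at most $\ln_+(2Se^{-M}/|z-\zeta|)$. Its integral against $\beta$ is therefore at most $q(z)+4Le^{-2M}S^2$, and its integral against $m$ is at most $2\pi e^{-2M}S^2$. After rescaling by $S$, the first term ranges over a bounded equicontinuous family. Since $\int g\,dm(\zeta)=\pi(S^2-|z|^2)/2$, it follows that
\[
 \ln|\psi(z)|\le q(z)+\pi cS^2\Big(\ln t+\frac{1-t^2}2\Big)+\big(Ce^{-2M}+o(1)\big)S^2,
\]
uniformly in $z$ and $\psi$, with $C$ independent of $M$. The function $\ln t+(1-t^2)/2$ increases on $(0,1]$ and vanishes at $1$. Taking $M$ large, we find $\kappa>0$ such that $|\psi(z)|^2\le e^{2q(z)-\kappa R^2}$ for large $R$.

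Take the supremum over $\psi$ and integrate. This shows that $\cZ_n$ contributes $o(1)$ to $\int_{E\cap D_{t_0R}}k_\beta$. Its orthogonal complement contributes at most $n$. Now let $c\downarrow d_+$ and $t_0\uparrow1$.
\end{proof}

\begin{thm}\label{thm:dens}
Let $\beta_1,\beta_2$ have densities, and suppose that $\sup_a\beta_1(D(a,r))<1$ for some $r>0$. Then
\[
 \lim_{R\to\infty}\frac{N_\beta(R)}{\pi R^2}=\big(d(\beta_1)-d(\beta_2)\big)_+ .
\]
\end{thm}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:upper} with $E=\C$ and Lemma~\ref{lem:A}(c).

For the lower bound let $d=d(\beta_1)-d(\beta_2)>0$, and fix $0<c<d<c'$. For suitable parameters $\beta_1$ equals its uncrowded part. Theorem~\ref{thm:exist}(i), applied to $\beta-cm$, gives an entire $f$ with
\begin{equation}\label{gauss}
 \int|f|^2e^{-2\phi+\pi c|z|^2}<\infty .
\end{equation}
We may assume $f(0)\ne0$. Put $n=\lfloor\pi cR^2\rfloor$ and $\psi_j=z^jfe^{-\phi}$ for $0\le j<n$. Let $V$ be the span of these functions. The constants below do not depend on $j$ or $R$.

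The mean of $\phi$ over $|z|=t$ is at most $\pi c't^2/2+C$ for $t\ge1$. If $P$ is a polynomial with $P(0)=1$, the mean of $\ln|Pf|$ over that circle is at least $\ln|f(0)|$. Jensen's inequality now gives, with $0^0=1$,
\[
 \|P\psi_j\|^2\ge C^{-1}\int_{|z|>1}|z|^{2j}e^{-\pi c'|z|^2}\ge C^{-1}\Big(\frac j{e\pi c'}\Big)^j .
\]
In particular this bounds the squared distance from $\psi_j$ to the span of the $\psi_i$ with $i>j$. The Gram determinant of the $\psi_j$ is the product of these squared distances.

Next let $w=1$ on $D_R$, and let
\[
 w(z)=e^{\pi c(|z|^2-R^2)}(R/|z|)^{2\pi cR^2}\qquad(|z|\ge R).
\]
Then $w\ge1$, and $w\ge e^{\tau^2n}$ for $|z|\ge(1+\tau)R$, $\tau>0$. For $j<n$ the function $|z|^{2j}we^{-\pi c|z|^2}$ decreases in $|z|$ outside $D_R$. It is therefore at most $(j/e\pi c)^j$ everywhere. By \eqref{gauss}, $\int w|\psi_j|^2\le C(j/e\pi c)^j$.

Let $\lambda_i\ge1$ be the eigenvalues of the form $\int w|\psi|^2$ on $V$, relative to the $L^2$ norm. Their product is the ratio of the weighted and unweighted Gram determinants. Hadamard's inequality gives
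\[
 \prod_i\lambda_i\le C^n(c'/c)^{n^2/2}.
\]
So at most $\tau^{-2}(n\ln(c'/c)+C)$ of them exceed $e^{\tau^2n/2}$. The orthonormal eigenvectors of the remaining ones each have mass at least $1-e^{-\tau^2n/2}$ in $D_{(1+\tau)R}$. Hence
\[
 \liminf_{R\to\infty}\frac{N_\beta((1+\tau)R)}{\pi R^2}\ge c\big(1-\tau^{-2}\ln(c'/c)\big).
\]
Let $c,c'\to d$, and then $\tau\to0$.
\end{proof}

Proposition~\ref{prop:ex} shows that the hypothesis on small discs cannot be dropped from this theorem.

\subsection{Removal and addition of solenoids}

\begin{cor}\label{cor:pert}
Let $\xi$ be constant, let $\Omega$ be uniformly discrete, and let the fluxes lie in a compact subset of $(0,1)$. Assume that $\Theta,\Theta'$ have densities $\bar\theta,\bar\theta'$. Then the numbers of zero modes of $H^\pm_{\max}$ per unit area are given by \eqref{perarea}.

Now remove some solenoids and add others, with arbitrary positions and fluxes, so that $o(R^2)$ points of $D_R$ are affected. The perturbed operator $H^+_{\max}$ has infinitely many zero modes if $\xi+\bar\theta>0$, and none if $\xi+\bar\theta<0$. The same holds for $H^-_{\max}$ with $\bar\theta'-\xi$ in place of $\xi+\bar\theta$.
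\end{cor}

\begin{proof}
By Lemma~\ref{lem:red} it suffices to consider $H^+_{\max}$. Take $\beta_1=\Theta+\xi_+m$ and $\beta_2=(-\xi)_+m$. For small $r$ and $\epsilon$, $\beta_1(D(z,2r))\le1-\epsilon$ for all $z$. So Theorem~\ref{thm:dens} applies.

The uncrowded part of the perturbed measure differs from $\beta_1$ only within distance $2r$ of the affected points. Both measures have uniformly bounded mass on discs of radius $2r$, so they have the same density. Also, the perturbation changes $\beta(D_R)$ by $o(R^2)$. Apply Theorem~\ref{thm:exist}.
\end{proof}

The corollary covers all uniformly discrete finite unions of lattices and chains with periodic fluxes. The condition $o(R^2)$ cannot be replaced by $O(R^2)$, since that would allow removal of the whole array.

\section{Stationary random systems}\label{sec:stat}

Let $\beta_1,\beta_2\ge0$ be random locally finite measures whose joint law is invariant and ergodic under the translations of $\C$. Assume that $\beta_1$ almost surely has no atom of mass $\ge1$. The \emph{intensities} are $d_j=\E\,\beta_j([0,1)^2)\in[0,\infty]$.

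\begin{thm}\label{thm:stat}
Suppose that $d_1,d_2$ are not both infinite. Put $\beta=\beta_1-\beta_2$ and $d=d_1-d_2$. Then almost surely
\[
 \lim_{R\to\infty}\frac{N_\beta(R)}{\pi R^2}=d_+ .
\]
Almost surely $\cZ(\beta)$ is infinite-dimensional if $d>0$, and $\cZ(\beta)=\{0\}$ if $d\le0$.
\end{thm}

\begin{proof}
By Appendix~\ref{app:B}, $k_\beta m$ is a stationary ergodic random measure, and $N_\beta(R)/\pi R^2$ tends almost surely to its intensity $\varrho$. If $\varrho>0$, the dimension is infinite. If $\varrho=0$, then almost surely $k_\beta=0$ almost everywhere, and the space is trivial. So it remains to prove $\varrho=d_+$.

\emph{Upper bound.} There is nothing to prove if $d_1=\infty$. If $d_2=\infty$, the ergodic theorem and Theorem~\ref{thm:exist}(ii) give $\varrho=0$. Otherwise $\beta_1,\beta_2$ almost surely have densities $d_1,d_2$. Put
\[
 E_L=\{z;\ \beta_1(D(z,s))\le Ls^2\text{ for all }s>0\}.
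\]
On $E_L$ we have $U_s\beta_1\le Ls^2$. By Lemma~\ref{lem:upper} with $q=0$, the stationary ergodic measure $1_{E_L}k_\beta m$ has intensity at most $d_+$. Almost surely $\beta_1(D_R)=O(R^2)$, and $\beta_1$ has a finite derivative with respect to $m$ almost everywhere. So $E_L$ increases to a set of full Lebesgue measure as $L\to\infty$. Monotone convergence gives $\varrho\le d_+$.

\emph{Lower bound.} Let $d>0$, and choose $\ell$ with $\ell^{-2}<d$. Put $\Lambda=\ell(\Z+i\Z)$. For $S\subset\Lambda$ write $\delta_S=\sum_{\lambda\in S}\delta_\lambda$. The subspace of $\cZ(\beta)$ on which $f$ vanishes on $S$ equals $\cZ(\beta-\delta_S)$, up to a factor of modulus one.

The uncrowded parts $\mu_{r,\epsilon}$ are stationary and ergodic, with finite intensities. They increase to $\beta_1$ as $r=\epsilon\downarrow0$, because all atoms of $\beta_1$ are less than one. For small $r$ the intensity therefore exceeds $d_2+\ell^{-2}$, and Theorem~\ref{thm:exist}(i) applies almost surely to $\beta_1-(\beta_2+\delta_\Lambda)$. Thus $\cZ(\beta)$ contains a nonzero element with $f|_\Lambda=0$. Dividing by a power of $z-\lambda$, we get for each $\lambda\in\Lambda$ an element with $f(\lambda)\ne0$ and $f=0$ on $\Lambda\setminus\{\lambda\}$.

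Order $\Lambda$ lexicographically. Consider the subspace on which $f$ vanishes at all points preceding $\lambda$. Within it, the further condition $f(\lambda)=0$ has codimension exactly one. Let $\psi_\lambda$ be a unit vector spanning the orthogonal complement. The $\psi_\lambda$ are orthonormal, so $\sum_\lambda|\psi_\lambda|^2\le k_\beta$. Moreover
\[
 |\psi_\lambda|^2=k_{\beta-\delta_{\{\lambda'<\lambda\}}}-k_{\beta-\delta_{\{\lambda'\le\lambda\}}} .
\]
This function depends measurably on $\beta$. Since the order is translation invariant, the law of $|\psi_\lambda(\cdot+\lambda)|^2$ does not depend on $\lambda$. With $Q=[0,\ell)^2$ we obtain
\[
 \ell^2\varrho=\E\int_Qk_\beta\ge\sum_{\lambda}\E\int_Q|\psi_\lambda|^2=\sum_\lambda\E\int_{Q-\lambda}|\psi_0|^2=1 .
\]
Letting $\ell^{-2}\uparrow d$ completes the proof.
\end{proof}

Together with Lemma~\ref{lem:red} this gives the result announced in the introduction.

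\begin{cor}\label{cor:AB}
Let the array $(\Omega,(\theta_\omega))$ and the background $\xi$ be jointly stationary and ergodic, with $\E|\xi(0)|<\infty$; for instance, $\xi$ may be constant. Put $\bar\xi=\E\,\xi(0)$, and let $\bar\theta,\bar\theta'\in[0,\infty]$ be the intensities of $\Theta,\Theta'$. Almost surely the numbers of zero modes per unit area are
\[
\begin{array}{cccc}
 H^+_{\max}&H^-_{\max}&H^+_{\min}&H^-_{\min}\\ \hline
 (\bar\xi+\bar\theta)_+&(\bar\theta'-\bar\xi)_+&(\bar\xi-\bar\theta')_+&(-\bar\xi-\bar\theta)_+
\end{array}
\]
Each kernel is almost surely infinite-dimensional if its entry is positive, and trivial if its entry is zero.
\end{cor}

\begin{rem}
A periodic array becomes stationary and ergodic after a uniformly distributed shift, and the conclusions are invariant under shifts. So the corollary contains \cite[Theorems 8.8 and 8.16]{GS}. It also applies to Poisson and Anderson arrays with any distribution of the fluxes. For an almost periodic field of mean zero it shows that almost every field in the hull has no zero modes. By the examples of \cite{BER}, ``almost every'' cannot be replaced by ``every''. For an individual system at the threshold, the answer is therefore given by Theorem~\ref{thm:crit} and is not determined by the density.
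\end{rem}

\appendix

\section{Auxiliary results on subharmonic functions}\label{app:A}

For the Riesz decomposition and the Poisson--Jensen formula see \cite{Ran}. Given a measure $\mu\ge0$ and $s>0$, put
\[
 U_s\mu(z)=\int\ln_+\frac s{|z-\zeta|}\,d\mu(\zeta)=\int_0^s\mu(D(z,t))\,\frac{dt}t .
\]

\begin{lem}\label{lem:A}
{\rm(a)} Let $w$ be a difference of subharmonic functions with $\Delta w\ge-2\pi\mu$. For almost every $z$ and all $s>0$,
\[
 w(z)\le A_sw(z)+U_s\mu(z).
\]

{\rm(b)} If $\mu(D(a,2s))\le1-\epsilon$, then $\int_{D(a,s)}\exp(2U_s\mu)\le\pi s^2(1+1/\epsilon)$.

{\rm(c)} Suppose that $\mu(D(a,r))\le1-\epsilon$ for all $a$, and put $q=U_{r/2}\mu$. Then $\sup_a\int_{D(a,1)}e^{2q}<\infty$, and there is a constant $L$ such that $U_s\mu\le q+Ls^2$ for all $s>0$.
\end{lem}

\begin{proof}
By Jensen's formula, the mean of $w$ over the circle of radius $t$ about $z$ is at least $w(z)-U_t\mu(z)$. Averaging over $t<s$ gives (a).

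In (b) we may restrict $\mu$ to $D(a,2s)$, and assume that its mass $M$ is positive. Jensen's inequality gives
\[
 \exp(2U_s\mu(z))\le\frac1M\int\max\Big(1,\frac s{|z-\zeta|}\Big)^{2-2\epsilon}d\mu(\zeta).
\]
It remains to integrate in $z$.

Part (c) follows from (b) and from the covering bound $\mu(D(z,t))\le C(t/r)^2$ for $t\ge r/2$.
\end{proof}

For a flux distribution, every point is the centre of a disc on which $\beta_+$ has mass less than one. Parts (a) and (b), with $w=-\phi$, then show that $e^{-\phi}\in L^2_{\rm loc}$. Inequality \eqref{eval} follows from $\ln|f|\le A_1\ln|\psi|+A_1\phi$ and Jensen's inequality.

\begin{thm}[H\"ormander {\cite[Theorem 4.4.4]{Ho}}]\label{thm:H}
Let $v$ be subharmonic in $\C$, and let $e^{-2v}$ be integrable near $z_0$. There is an entire $f$ with $f(z_0)=1$ and $\int|f|^2e^{-2v}(1+|z|^2)^{-3}<\infty$.
\end{thm}

If $v\not\equiv-\infty$, any point that is not an atom of its Riesz measure can serve as $z_0$, by Lemma~\ref{lem:A}.

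\section{Random measures}\label{app:B}

We use the ergodic theorem in the following form \cite[Section 12.2]{DV}. Let $\mu\ge0$ be a stationary ergodic random measure of finite intensity $d$. Let $K_n$ be increasing bounded convex sets whose inradii tend to infinity. Then $\mu(K_n)/m(K_n)\to d$ almost surely.

Apply this to the dilates of rational rectangles with a vertex at the origin, and take differences. It follows that $\mu$ almost surely has density $d$ in the sense of Section~\ref{sec:dens}. If $d=\infty$, then $\mu(D_R)/R^2\to\infty$. To see this, restrict $\mu$ to the set $\{z;\ \mu(D(z,1))\le n\}$ and let $n\to\infty$.

It remains to check that $k_\beta(z)$ is jointly measurable in $\beta$ and $z$. Let $\phi_R$ be the logarithmic potential of $\beta|_{D_{2R}}$, and put
\[
 k^{(R)}(z)=\sup_P\frac{|P(z)|^2e^{-2\phi_R(z)}}{\int_{D_R}|P|^2e^{-2\phi_R}}\qquad(z\in D_R),
\]
where $P$ runs over the nonzero polynomials with coefficients in $\mathbb Q+i\mathbb Q$. This function is jointly measurable.

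The difference $\phi-\phi_R$ is harmonic in $D_{2R}$. By polynomial approximation, the supremum is unchanged if $\phi_R$ is replaced by $\phi$ and $P$ by an arbitrary nonzero entire function. Hence $k^{(R)}$ decreases with $R$ and is at least $k_\beta$. Apply \eqref{eval}, Montel's theorem and Fatou's lemma to nearly extremal functions. This shows that $k^{(R)}\downarrow k_\beta$ wherever $\phi$ is finite.

Since $k_\beta$ does not depend on the choice of $\phi$, it is translated together with $\beta$. Thus $k_\beta m$ inherits stationarity and ergodicity.

\end{document}
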